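\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{Solving Truss Systems by Marching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kyng, Peng, Schwieterman and Zhang
[STOC'18] on linear systems in 3-dimensional truss stiffness matrices.
If a well-shaped tetrahedral truss on $n$ vertices is a union of $k$ convex
pieces of bounded aspect ratio, then $O(k^{1/3}n^{5/3})$ arithmetic operations
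suffice to reach relative residual $\eps$. This is their bound without its
factor $\log(1/\eps)$. For pieces of arbitrary aspect ratio we improve their
$O(k^{22/3}n^{11/6}\log(1/\eps))$ to $O(kn^{5/3})$, and to
$O(k^{1/3}n^{5/3})$ if the pieces do not overlap.

The proof uses no eigenvalue bound, separator theorem or preconditioner.
Sorting the vertices by height makes the matrix banded, and adding a tiny extra
diagonal next to the band makes it triangular except for a few rows.
Such a system can be solved exactly. The algorithm depends on exact arithmetic;
an appendix gives an independent short argument based on a well-conditioned
iteration.
\end{abstract}

\section{Introduction}

A truss is a network of elastic bars joined at points in space. Finding the
displacement of the joints under a load $f$ means solving a linear system
$Ax=f$ in its stiffness matrix. For unrestricted trusses this problem is as hard
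as general linear systems~\cite{KZ17}, so fast algorithms make geometric
assumptions. When the bars are the edges of a mesh of well-shaped tetrahedrons,
nested dissection takes $O(n^2)$ time~\cite{LRT79,MT90}.\footnote{As
in~\cite{KPSZ18}, no algorithm in the comparison uses fast matrix
multiplication.}

Kyng, Peng, Schwieterman and Zhang~\cite{KPSZ18} broke this bound for unions of
convex meshes. They cut each convex piece into regions, eliminate the interiors,
and precondition what remains by the walls of the regions. The analysis requires
a lower bound on the nonzero eigenvalues of the walls, which occupies two
sections of their paper. It also requires a construction of the walls and a
nested dissection of them. We prove their theorem without any of these steps.

\begin{theorem}[Informal statement]
Suppose that a 3-D truss on $n$ vertices satisfies the following:
\begin{enumerate}
\item its mesh is a union of $k$ convex meshes, each of aspect ratio $O(1)$;
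\item its tetrahedrons have aspect ratio $O(1)$;
\item its edge lengths and stiffness coefficients are $\Theta(1)$.
\end{enumerate}
Then for every $\eps>0$, a linear system in its stiffness matrix can be solved
to accuracy $\eps$ in time $O(k^{1/3}n^{5/3})$.
\end{theorem}

The bound is a product of two factors. Every plane meets the truss in area
$O(k^{1/3}n^{2/3})$, which bounds the bandwidth of the matrix, and the algorithm
spends $O(n)$ time per unit of bandwidth. The only result cited in the proof is
that conjugate gradient solves a system of order $w$ in $w$ steps.

As in~\cite{KPSZ18}, the input is real and time counts exact arithmetic
operations. Our algorithm relies on exactness more heavily than theirs. They
remark that their iteration is numerically stable, whereas ours is not suited to
floating point, and we claim no bound on bit complexity. The short route does
not hinge on this, however. Appendix~\ref{sec:variant} meets the time bound
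of~\cite{KPSZ18} for non-overlapping pieces, in the energy norm, with only the
numerical tools used there: a sparse Cholesky factorization and an iteration
with a bounded condition number. The main proofs do not use the appendix.

\subsection{Related Works}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Algorithm & Shape of the mesh & Runtime\\
\hline
Nested dissection~\cite{MT90} & any & $O(n^2)$\\
\hline
\cite[Theorem 3.1]{KPSZ18} & $k$ convex pieces, bounded aspect ratio
 & $O(k^{1/3}n^{5/3}\log(1/\eps))$\\
Theorem~\ref{thm:small} & same & $O(k^{1/3}n^{5/3})$\\
\hline
\cite[Theorem 3.2]{KPSZ18} & $k$ convex pieces
 & $O(k^{22/3}n^{11/6}\log(1/\eps))$\\
Theorem~\ref{thm:all} & same & $O(kn^{5/3})$\\
Theorem~\ref{thm:all} & $k$ convex pieces, non-overlapping
 & $O(k^{1/3}n^{5/3})$\\
\hline
\end{tabular}
\caption{Solvers for 3-D trusses with well-shaped tetrahedrons. The algorithms
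in the last three rows are randomized.}
\label{tbl:compare}
\end{table}

Table~\ref{tbl:compare} lists the bounds for 3-D trusses. Preconditioners for
2-D trusses appear in~\cite{DS07,ST08}, and Ding and Zhang~\cite{DZ23} adapt the
method of~\cite{KPSZ18} to 1-Laplacians. We take two ideas from~\cite{KPSZ18}.
One is to list the vertices by a breadth-first search through the tetrahedrons,
following~\cite{DS07}. The other is to cut long pieces by planes with a random
normal.

Guessing a few unknowns and recovering the rest by substitution is an old
technique. For grid problems it is called marching~\cite{BR77}. Wang, Xu and
Zhou~\cite{WXZ22} develop it for general sparse matrices through zero forcing
sets, and LaMacchia and Odlyzko~\cite{LO90} follow a sparse elimination by a
Krylov method. Lemma~\ref{lem:triangular} is a version of this technique, and we
do not claim it as new.

Marching needs the matrix to have a suitable pattern of invertible pivots. Our
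contribution is to insert these pivots by a perturbation, and to set its size
from a stress that balances the load. Solving a conveniently perturbed system
exactly is also the strategy of Kelner~\cite{Kel26}, who adds a multiple of the
identity to speed up Dixon's lifting algorithm.

\subsection{Organization of the Remaining Paper}

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:overview}
states the algorithm and derives both theorems from four lemmas.
The two algebraic lemmas are proved in Section~\ref{sec:solve}, and the two
geometric ones in Section~\ref{sec:band}. Appendix~\ref{sec:variant} contains
the well-conditioned variant.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Tetrahedral Meshes}

A \emph{mesh} is a finite set of tetrahedrons in $\R^3$, any two of which are
disjoint or meet in a common vertex, edge or triangle. Its \emph{body} is the
union of its tetrahedrons, and the mesh is \emph{convex} if its body is. The
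\emph{aspect ratio} of a set is the radius of the smallest ball containing it,
divided by the radius of the largest ball inside it. The \emph{rigidity graph}
of a mesh joins two tetrahedrons when they share a triangle.

\subsection{Vectors and Matrices}

Norms are Euclidean for vectors and spectral for matrices. The \emph{size} of a
matrix is its total number of rows, columns and nonzero entries. A square matrix
$M$ is \emph{$w$-banded} if $M_{ij}=0$ whenever $|i-j|\ge w$.

\begin{definition}
A matrix, not necessarily square, is \emph{$w$-almost triangular} if its rows
and columns can be ordered to give the form
\[
\begin{pmatrix} L & M_{12}\\ M_{21} & M_{22}\end{pmatrix},
\]
where $M_{21}$ has at most $w$ rows, and $L$ is square and block triangular with
invertible diagonal blocks of order at most $3$.
\end{definition}

\subsection{Solving Linear Systems}

Given $f$ in the range of $A$, to \emph{solve $Ax=f$ to accuracy $\eps$} is to
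find $x$ with $\norm{Ax-f}\le\eps\norm{f}$. This is the output guarantee
of~\cite[Algorithm 1]{KPSZ18}. Arithmetic operations, comparisons and square
roots of real numbers take unit time.

\begin{theorem}[Conjugate gradient~\cite{HS52}]
\label{thm:cg}
Let $C$ be a $w\times w$ positive semidefinite matrix and let $g$ be in its
range. Conjugate gradient, started at zero, finds an exact solution of $Cv=g$
within $w$ iterations. Each iteration takes one product with $C$ and $O(w)$
further operations.
\end{theorem}

The theorem is usually stated for definite matrices. The form above follows
because the iterates stay in the range of $C$, where $C$ is definite.

\subsection{Truss Stiffness Matrices}

A \emph{truss} $\calT$ is a mesh with vertices at $p_1,\dots,p_n$ and a
stiffness coefficient $\gamma(e)>0$ on each edge $e$. A displacement
$x\in\R^{3n}$ has a block $x_v\in\R^3$ for each vertex $v$. Let $R$ be the
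matrix with one row for each edge $e=(u,v)$, given by
\[
(Rx)_e=\sqrt{\frac{\gamma(e)}{\norm{p_u-p_v}^3}}\;(p_u-p_v)^\top(x_u-x_v).
\]
The \emph{stiffness matrix} of $\calT$ is $A=R^\top R$. A \emph{stress} for the
load $f$ is a vector $\sigma$ with $R^\top\sigma=f$.

\begin{definition}
A truss is \emph{edge-simple} if its tetrahedrons have aspect ratio $O(1)$ and
its edge lengths and stiffness coefficients are $\Theta(1)$. It is a
\emph{union of $k$ convex pieces} if its mesh is the union of $k$ convex meshes.
\end{definition}

Throughout, $\calT$ is an edge-simple union of $k$ convex pieces. The pieces may
share tetrahedrons, and they may be joined only at an edge or a vertex. We write
$K$ for the body of $\calT$, $K_i$ and $n_i$ for the body and number of vertices
of the $i$th piece, and $\ell=O(1)$ for the largest edge length.

Each tetrahedron has volume $\Theta(1)$. Those at a given vertex fit in a ball
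of radius $\ell$, so there are $O(1)$ of them. It follows that there are $O(n)$
tetrahedrons, that $R$ and $A$ have size $O(n)$, and that $\vol(K)=O(n)$ and
$\vol(K_i)=O(n_i)$. Ignoring redundant pieces, we may assume $k=O(n)$.

\section{Algorithm Overview}
\label{sec:overview}

The following two theorems imply Theorems 3.1 and 3.2 of~\cite{KPSZ18},
respectively. Neither algorithm needs to be told the pieces.

\begin{theorem}
\label{thm:small}
Let $\calT$ be an edge-simple truss on $n$ vertices that is a union of $k$
convex pieces, each of aspect ratio $O(1)$. For every $f$ in the range of $A$
and every $\eps>0$, a deterministic algorithm solves $Ax=f$ to accuracy $\eps$
in time $O(k^{1/3}n^{5/3})$.
\end{theorem}

\begin{theorem}
\label{thm:all}
If the pieces have arbitrary aspect ratios, a randomized algorithm solves $Ax=f$
to accuracy $\eps$, and with high probability takes time $O(kn^{5/3})$. The time
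is $O(k^{1/3}n^{5/3})$ if $\sum_i n_i=O(n)$, and in particular if no two pieces
share a tetrahedron.
\end{theorem}

\subsection{Main Ideas}

Suppose $A$ is $w$-banded, so that equation $i$ involves no unknown beyond
$x_{i+w-1}$. Add a tiny term $\mu x_{i+w}$ to this equation. The first $w$
unknowns now determine all the others, one at a time, in $O(n)$ total time.
Only the last $w$ equations remain, and conjugate gradient solves them with
$O(w)$ such passes. Adding $2\mu$ to the diagonal as well keeps the perturbed
matrix invertible.

We must choose $\mu$ without any bound on the small eigenvalues of $A$. It turns
out that the norm of any one stress for $f$ gives the right scale. A stress is
easy to find, because $R^\top$ is already almost triangular: the load at a
vertex can be passed along three bars of a tetrahedron to earlier vertices.

\begin{algorithm}[ht]
\caption{$\textsc{MarchingSolver}(\calT,f,\eps,d)$}
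\label{alg:main}
\begin{algorithmic}[1]
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}
\REQUIRE a truss $\calT$, a load $f\ne0$ in the range of $A$, an accuracy
$\eps>0$, a unit vector $d\in\R^3$.
\ENSURE a vector $x$ with $\norm{Ax-f}\le\eps\norm{f}$.
\STATE Number the vertices in order of their heights $d^\top p_v$, breaking ties
arbitrarily.
\STATE Let $w$ be the least integer for which $A$ is $w$-banded.
\STATE Compute a stress $\sigma$ for $f$, and set
$\mu=\bigl(\eps\norm{f}/(2\norm{\sigma})\bigr)^2$.
\STATE Let $S$ have entries $S_{i,i+w}=1$ for $1\le i\le 3n-w$, and zeros
elsewhere.
\RETURN the exact solution of $\bigl(A+\mu(2I+S)\bigr)x=f$.
\end{algorithmic}
\end{algorithm}

If $f=0$ we simply return $x=0$. Otherwise the two linear systems in
Algorithm~\ref{alg:main} are handled by the next two lemmas.

\begin{lemma}
\label{lem:stress}
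For $f$ in the range of $A$, a stress for $f$ can be computed in time $O(kn)$.
\end{lemma}

\begin{lemma}
\label{lem:march}
The system in the last line of Algorithm~\ref{alg:main} has a unique solution
$x$. It can be computed in time $O(wn)$, and it satisfies
$\norm{Ax-f}\le\eps\norm{f}$.
\end{lemma}

\subsection{Proving the Main Result for Pieces of Small Aspect Ratio}

\begin{lemma}
\label{lem:small}
If each piece has aspect ratio $O(1)$, then $w=O(k^{1/3}n^{2/3})$ for every
direction $d$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Run Algorithm~\ref{alg:main} with $d=(1,0,0)$. By Lemmas~\ref{lem:stress}
and~\ref{lem:march}, it is correct and takes time $O(n\log n+kn+wn)$. This is
$O(k^{1/3}n^{5/3})$ by Lemma~\ref{lem:small} and $k=O(n)$.
\end{proof}

\subsection{Proving the Main Result for Pieces of Any Aspect Ratio}

\begin{lemma}
\label{lem:all}
If $d$ is uniform on the unit sphere, then
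$\E[w]=O\bigl(\sum_i n_i^{2/3}\bigr)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Try $O(\log n)$ random directions, in time $O(n\log^2n)$, and run
Algorithm~\ref{alg:main} with the one that gives the least $w$. By Markov's
inequality, $w=O(\sum_i n_i^{2/3})$ with high probability. The sum is always at
most $kn^{2/3}$. By H\"older's inequality it is $O(k^{1/3}n^{2/3})$ when
$\sum_i n_i=O(n)$. The remaining time is $O(kn+wn)$ as before.
\end{proof}

\section{Solving Almost Triangular Systems}
\label{sec:solve}

\begin{lemma}
\label{lem:triangular}
Let $M$ be a $w$-almost triangular matrix of size $m$, given in block form, with
$w\ge1$. For $b$ in the range of $M$, an exact solution of $Mx=b$ can be
computed in time $O(wm)$.
\end{lemma}

\begin{proof}
Split $x=(y,z)$ and $b=(b_1,b_2)$ according to the blocks. The system is
equivalent to $y=L^{-1}(b_1-M_{12}z)$ together with $Gz=g$, where
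\[
G=M_{22}-M_{21}L^{-1}M_{12},\qquad g=b_2-M_{21}L^{-1}b_1 .
\]
Since the system has a solution, $g$ lies in the range of $G$, which is also the
range of $GG^\top$. We do not form $G$. A product with $G$ or $G^\top$ takes
time $O(m)$, by substitution in $L$ or $L^\top$. As $GG^\top$ has order at most
$w$, Theorem~\ref{thm:cg} solves $GG^\top v=g$ in time $O(wm)$. Set $z=G^\top v$
and recover $y$.
\end{proof}

\subsection{Computing a Stress (Proof of Lemma~\ref{lem:stress})}

\begin{proof}
Take two tetrahedrons of the same piece. A generic segment between their
interiors stays in that piece and misses every edge of the mesh, so it passes
between tetrahedrons only through shared triangles. Hence the rigidity graph has
at most $k$ components.

Search the components breadth-first, one after another, and list the vertices in
order of first appearance. This takes time $O(n)$. Call a vertex a \emph{root}
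if it first appears in the starting tetrahedron of a search. There are at most
$4k$ roots. Any other vertex $v$ first appears in a tetrahedron that is entered
through a triangle of earlier vertices. Let $E_v$ be the set of three edges from
$v$ to that triangle. Their directions are linearly independent. The sets $E_v$
are disjoint, because $v$ is the later endpoint of each edge in $E_v$.

Let $L$ be the submatrix of $R^\top$ on the rows of the non-root vertices and
the columns of the sets $E_v$, both in list order. The three columns of $E_v$
vanish at every vertex after $v$, and at $v$ they are nonzero multiples of the
three edge directions. So $L$ is block triangular with invertible $3\times3$
diagonal blocks, and $R^\top$ is $12k$-almost triangular. Since $A=R^\top R$,
the load $f$ is in the range of $R^\top$. Apply Lemma~\ref{lem:triangular}.
\end{proof}

\subsection{Solving the Perturbed System (Proof of Lemma~\ref{lem:march})}

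\begin{proof}
Let $B=A+\mu(2I+S)$. Here $\mu>0$ is well defined, because $f\ne0$ forces
$\sigma\ne0$. Since $\norm{S}\le1$, every vector $y$ satisfies
\begin{equation}
\label{eq:coercive}
y^\top By\ge\norm{Ry}^2+\mu\norm{y}^2 .
\end{equation}
In particular $B$ is invertible.

As $A$ is $w$-banded, $B_{i,i+w}=\mu$ and $B_{ij}=0$ for $j>i+w$. Deleting the
last $w$ rows and the first $w$ columns of $B$ therefore leaves a lower
triangular matrix with $\mu$ on its diagonal. So $B$ is $w$-almost triangular of
size $O(n)$, and Lemma~\ref{lem:triangular} solves $Bx=f$ in time $O(wn)$.

It remains to bound the residual. By~\eqref{eq:coercive} and $f=R^\top\sigma$,
\[
\norm{Rx}^2+\mu\norm{x}^2\le x^\top f=(Rx)^\top\sigma
\le\norm{Rx}^2+\tfrac14\norm{\sigma}^2 .
\]
Thus $\norm{x}\le\norm{\sigma}/(2\sqrt\mu)$, and
\[
\norm{Ax-f}=\mu\norm{(2I+S)x}\le3\mu\norm{x}
\le\tfrac32\sqrt\mu\,\norm{\sigma}=\tfrac34\,\eps\norm{f}. \qedhere
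\]
\end{proof}

\section{Bounding the Bandwidth}
\label{sec:band}

Let $a(d)$ be the largest area in which a plane orthogonal to $d$ meets $K$.
We first show that
\begin{equation}
\label{eq:area}
w=O(a(d)).
\end{equation}
A nonzero block of $A$ belongs to two vertices $u,v$ that are equal or adjacent.
The vertices numbered from $u$ to $v$ have heights in an interval of length
$\ell$. The tetrahedrons containing them lie in a slab of thickness $3\ell$, so
their total volume is at most $3\ell\,a(d)$. Each tetrahedron has volume
$\Omega(1)$ and four vertices, so there are $O(a(d))$ vertices from $u$ to $v$.
This proves~\eqref{eq:area}.

\subsection{Pieces of Small Aspect Ratio (Proof of Lemma~\ref{lem:small})}

\begin{proof}
We use Vitali's covering argument, which allows the pieces to overlap. Let $B_i$
be a largest ball inside $K_i$ and let $r_i$ be its radius, so that $K_i$ has
diameter $O(r_i)$. Scan the balls by decreasing radius, and keep each one that
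is disjoint from those already kept. Let $J$ index the kept balls. They are
disjoint subsets of $K$, so $\sum_{j\in J}r_j^3=O(n)$.

Every $B_i$ meets a kept ball $B_j$ with $r_j\ge r_i$, possibly itself. Then
$K_i$ lies within distance $O(r_j)$ of the center of $B_j$. So $K$ is covered by
one ball of radius $O(r_j)$ for each $j\in J$. By H\"older's inequality,
\[
a(d)=O\Bigl(\sum_{j\in J}r_j^2\Bigr)
=O\Bigl(k^{1/3}\Bigl(\sum_{j\in J}r_j^3\Bigr)^{2/3}\Bigr)
=O(k^{1/3}n^{2/3}).
\]
Now apply~\eqref{eq:area}.
\end{proof}

\subsection{Pieces of Any Aspect Ratio (Proof of Lemma~\ref{lem:all})}

\begin{proof}
By John's theorem~\cite{Joh48}, a convex body in $\R^3$ lies in an ellipsoid of
at most $27$ times its volume. Write such an ellipsoid for $K_i$ as a translate
of $\{Fy:\norm{y}\le1\}$, with $0<\det F=O(n_i)$. Its largest section orthogonal
to $d$ has area $\pi\det F/\norm{F^\top d}$.

Computing the volume of $\{y:\norm{F^\top y}\le1\}$ in polar coordinates gives
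$\E\norm{F^\top d}^{-3}=1/\det F$. By Jensen's inequality,
$\E\norm{F^\top d}^{-1}\le(\det F)^{-1/3}$. So the largest section of $K_i$ has
expected area at most $\pi(\det F)^{2/3}=O(n_i^{2/3})$. Sum over the pieces and
apply~\eqref{eq:area}.
\end{proof}

\appendix
\section{A Variant with a Well-Conditioned Iteration}
\label{sec:variant}

This appendix uses neither marching nor the finite termination of conjugate
gradient. It preconditions by the rigid motions of the pieces, a standard device
in domain decomposition~\cite{Nic87,Jan99}. The error is measured in the energy
norm, which is the norm that the condition number controls.

\begin{theorem}
\label{thm:variant}
In the setting of Theorem~\ref{thm:small}, suppose that the pieces are given and
that no two share a tetrahedron. Let $Ax^*=f$ and $0<\eps\le1/2$. One sparse
Cholesky factorization and $O(n^{1/3}\log(1/\eps))$ iterations of preconditioned
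conjugate gradient give $x$ with $\norm{R(x-x^*)}\le\eps\norm{Rx^*}$. The
expected time is $O(kn+k^{1/3}n^{4/3}\log(1/\eps))$.
\end{theorem}

We use three published results.
\begin{enumerate}
\item \emph{Preconditioning}~\cite{Axe85}. If $P$ is positive definite and the
nonzero eigenvalues of $PA$ are within a factor $\kappa$ of each other, then the
stated error is reached in $O(\sqrt\kappa\log(1/\eps))$ iterations. Each takes
one product with $A$, one with $P$, and $O(n)$ further operations.
\item \emph{Separators}~\cite{HQ17}. Take $s$ convex bodies in $\R^3$ of aspect
ratio $O(1)$, with each point in $O(1)$ of them. Some sphere meets $O(s^{2/3})$
of them and has at most $(1-\Omega(1))s$ on each side. It can be found in
expected time $O(s)$, plus an expected $O(1)$ sphere tests per body.
\item \emph{Nested dissection}~\cite{LRT79}. Suppose every $s$-vertex subgraph
of the graph of an $N\times N$ positive definite matrix has a balanced separator
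of size $O(s^{2/3})$. Then $O(N)$ separator computations and $O(N^2)$ further
operations give a Cholesky factor with $O(N^{4/3})$ nonzeros.
\end{enumerate}

A \emph{rigid motion} is a map $r(p)=b+Wp$ with $W$ skew-symmetric. The next
lemma is a discrete form of Korn's inequality. Its proof averages over segments,
using the projected differences familiar from nonlocal Korn
inequalities~\cite{Men12}.

\begin{lemma}
\label{lem:korn}
Let $\calT$ be convex and edge-simple, with aspect ratio $O(1)$. For every $x$
there is a rigid motion $r$ with
$\sum_v\norm{x_v-r(p_v)}^2=O(n^{2/3})\norm{Rx}^2$.
\end{lemma}

\begin{proof}
The body $K$ has diameter $D=O(n^{1/3})$. Put the origin at its centroid. Extend
$x$ to a map $u\colon K\to\R^3$ that is affine on each tetrahedron, and let $H$
be the symmetric part of its Jacobian. Subtracting a rigid motion changes
neither $H$ nor $Rx$, so assume that $u$ is orthogonal in $L^2(K)$ to all rigid
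motions. Let $p,q$ be independent uniform points of $K$. Then $\E p=0$,
$\E u(p)=0$, and $M=\E[u(p)p^\top]$ is symmetric.

Write $(u(p)-u(q))^\top(p-q)=X-Y$, where
\[
X=u(p)^\top p+u(q)^\top q,\qquad Y=u(p)^\top q+u(q)^\top p .
\]
Each of the four terms of $XY$ has mean zero. Hence
\[
\E(X-Y)^2\ge\E Y^2=2\,\E(u(p)^\top q)^2+2\tr(M^2)
=\Omega(D^2)\,\E\norm{u(p)}^2 .
\]
The last step holds because $\tr(M^2)\ge0$, and because a ball of radius
$\Omega(D)$ fills a constant fraction of $K$. On the other hand, convexity gives
\[
X-Y=\int_0^1(p-q)^\top H\bigl(tp+(1-t)q\bigr)(p-q)\,dt
\]
almost surely. Since $\max(t,1-t)\ge1/2$, the point $tp+(1-t)q$ has density at
most $8/\vol(K)$. So $\E(X-Y)^2\le8D^4\,\E\norm{H(p)}^2$, and therefore
$\int_K\norm{u}^2=O(D^2)\int_K\norm{H}^2$.

Now consider one tetrahedron. The integral of $\norm{u}^2$ over it is within a
constant factor of the sum of $\norm{x_v}^2$ over its vertices. If $h$ is the
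vector along one of its edges $e$, then $|h^\top Hh|=\Theta(|(Rx)_e|)$. By
polarization these six values of $h^\top Hh$ determine $F^\top HF$, where the
columns of $F$ are the three edge vectors at one vertex. As
$\norm{F^{-1}}=O(1)$, we get $\norm{H}^2=O(\sum_e(Rx)_e^2)$, summed over the six
edges. Adding over all tetrahedrons finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variant}]
Assign each vertex to one piece that contains it. Let $Z$ be the $3n\times6k$
matrix that applies a separate rigid motion to the vertices assigned to each
piece. It has size $O(n)$. Every edge lies in $O(1)$ pieces, so
Lemma~\ref{lem:korn} lets us write any $x$ as $Zc+z$ with
$\norm{z}=O(n^{1/3})\norm{Rx}$. Let $\Pi$ be the orthogonal projection onto the
range of $RZ$.

Block $(i,j)$ of $Z^\top AZ$ is nonzero only if the $\ell$-neighborhoods of
$K_i$ and $K_j$ meet. These neighborhoods are convex with aspect ratio $O(1)$.
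Each point lies in $O(1)$ of them, since it is within distance $\ell$ of $O(1)$
tetrahedrons. A sphere test for piece $i$ takes time $O(n_i)$. By results 2
and~3 we can factor $Z^\top AZ$ in expected time $O(kn)$, with $O(k^{4/3})$
nonzeros. A zero pivot marks a column of $RZ$ that depends on earlier ones, and
we drop that column of $Z$. This leaves a submatrix $Z_0$ for which $RZ_0$ has
independent columns and the same range as $RZ$.

Let $P=I+Z_0(Z_0^\top AZ_0)^{-1}Z_0^\top$. The nonzero eigenvalues of $PA$ are
those of $RPR^\top=RR^\top+\Pi$, and they are $O(1)$ because $\norm{R}=O(1)$.
For $y=Rx$ with $x=Zc+z$ as above,
\[
\norm{y}^2=(\Pi y)^\top(y-Rz)+(R^\top y)^\top z
\le O(n^{1/3})\norm{y}\bigl(\norm{\Pi y}+\norm{R^\top y}\bigr).
\]
So $y^\top(RR^\top+\Pi)y=\Omega(n^{-2/3})\norm{y}^2$ on the range of $R$, and
$\kappa=O(n^{2/3})$. Each iteration takes time $O(n+k^{4/3})=O(k^{1/3}n)$, and
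result~1 completes the proof.
\end{proof}

\end{document}
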